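\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\GL}{{\rm GL}}
\newcommand{\sym}{{\rm sym}}
\newcommand{\Ad}{{\rm Ad}}

\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A$^\prime$}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[Exceptional zeros and Rankin-Selberg products]{On exceptional zeros and the symmetry of Rankin-Selberg products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{\bf Introduction}

This paper gives a short proof of the two main theorems of Ramakrishnan and Wang ([RaW2003]). They concern real zeros close to $s=1$ of $L(s,\pi\times\pi')$ and $L(s,\sym^2(\pi)\times\sym^2(\pi))$, for cusp forms $\pi,\pi'$ on $\GL(2)$ over a number field $F$, and both say that such a zero can only come from an abelian factor. We obtain the first by counting the zeros of a triple product $L$-function in two ways, with no division into cases according to the types of $\pi$ and $\pi'$. We obtain the second without the symmetric fourth power lift.

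\medskip

We begin with the terminology. Cuspidal representations and characters are always unitary, and a representation of $\GL(n,\A_F)$ has {\it degree} $n$. Let $L(s)$ have arithmetic conductor $N$ (including the power of the discriminant of $F$) and gamma factor $\prod_j\Gamma_\R(s+b_j)$. Its {\it conductor} will mean $M=N\prod_j(3+|b_j|)$, and an {\it exceptional} or {\it Landau-Siegel zero} of $L(s)$ is a zero in
$$
I=\Big(1-\frac{c}{\log M},\,1\Big).
$$
Here $c>0$ is a sufficiently small, absolute, effective constant. When the zeros of $L(s)$ are compared with those of a factor, both are taken in this same interval. The logarithm of the thickened conductor of [RaW2003] is comparable to $\log M$, with constants depending only on $[F:\Q]$. We say that one $L$-function {\it divides} another if the quotient is a product of Rankin-Selberg $L$-functions; the quotient is then holomorphic on $I$.

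Goldfeld, Hoffstein and Lieman ([GHL94]) ruled out exceptional zeros for adjoint lifts of non-dihedral forms. Hoffstein and Ramakrishnan ([HRa95]) did so for all cusp forms on $\GL(2)$, and reduced the case of $\GL(3)$ to a holomorphy statement which was then proved by Banks ([Ba97]). Ramakrishnan and Wang built on these results to treat pairs. We prove their first theorem in the following form.

\begin{thmA}
Let $\pi,\pi'$ be cuspidal automorphic representations over $F$ of degree at most $2$. Then $L(s,\pi\times\pi')$ has at most one exceptional zero, counted with multiplicity. Its exceptional zeros are exactly the zeros in $I$ of the functions $L(s,\eta)$, where $\eta$ runs over the characters, if any, such that
$$
\eta^2=1\quad\text{and}\quad\pi'\simeq\pi^\vee\otimes\eta .
$$
Each such $L(s,\eta)$ divides $L(s,\pi\times\pi')$.
\end{thmA}

No normalization of the central characters is assumed. So one may replace $\pi'$ by $\pi'\otimes|\cdot|^{it}$ and get a zero-free region at every height $t$.

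A cusp form $\pi$ on $\GL(2)$ is {\it dihedral} if $\pi\simeq\pi\otimes\delta$ for a character $\delta\neq1$. Then $\delta$ is quadratic, and this happens exactly when $\pi$ is the automorphic induction $I_K^F(\chi)$ of a character $\chi$ of the field $K$ cut out by $\delta$ ([LL79]). Writing out Theorem A in these terms gives the formulation of [RaW2003].

\begin{corA}
Let $\pi,\pi'$ be cuspidal of degree $2$, and let $\omega$ be the central character of $\pi$. Then $L(s,\pi\times\pi')$ has at most one exceptional zero, and it has none unless
\begin{enumerate}
\item[(i)] $\pi$ is not dihedral, $\pi'\simeq\pi\otimes\mu$ and $(\omega\mu)^2=1$; or
\item[(ii)] $\pi=I_K^F(\chi)$ and $\pi'=I_K^F(\chi')$ for one quadratic extension $K/F$, with non-trivial automorphism $\theta$, and $\chi'\chi$ or $\chi'\chi^\theta$ has order at most $2$.
\end{enumerate}
The exceptional zeros are those of $L(s,\omega\mu)$ under {\rm (i)}, and those of the product $L(s,\chi'\chi)L(s,\chi'\chi^\theta)$ under {\rm (ii)}. If one of the last two characters is trivial, they are those of $\zeta_K(s)$, with $K$ suitably chosen when $\pi$ is induced from more than one field.
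\end{corA}

The proviso about $K$ is not written in [RaW2003], but it is needed for the argument given there too; see Remark \ref{rem:K}. The second theorem is the following.

\begin{thmB}
Let $\pi$ be cuspidal of degree $2$, with central character $\omega$. The exceptional zeros of $L(s,\sym^2(\pi)\times\sym^2(\pi))$ are exactly the zeros in $I$ of those $L(s,\eta)$, $\eta^2=1$, which divide it. If $\pi$ is neither dihedral nor tetrahedral, they are the zeros in $I$ of $L(s,\omega^2)$, which is $\zeta_F(s)$ when $\pi$ is self-dual.
\end{thmB}

In [RaW2003] the form $\pi$ is taken to be self-dual. It is known that Takeda's work ([Ta2014]) allows one to drop this assumption; see Blomer and Michel ([BlM2023]) and Thorner and Zhao ([TZ2026], Theorem 1.5). So what is offered here is the proofs, not the statements. Recent preprints ([O2026], [Ba2026]) address the quadratic characters themselves, and our proofs make no use of them.

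\medskip

Here is the idea. Call two cusp forms {\it partners} if their Rankin-Selberg $L$-function vanishes in $I$. An argument of Landau-Page type shows that a form has at most one partner of comparable conductor. Suppose $\pi,\pi'$ are partners on $\GL(2)$, say with $\Ad(\pi)$ cuspidal, and consider
$$
L(s,(\pi\boxtimes\Ad(\pi))\times\pi')=L(s,\pi\times(\pi'\boxtimes\Ad(\pi))).
$$
The left side vanishes in $I$, because $\pi$ occurs in $\pi\boxtimes\Ad(\pi)$. Hence some constituent of $\pi'\boxtimes\Ad(\pi)$ is a partner of $\pi$. It can only be $\pi'$, and this forces $\Ad(\pi)\simeq\Ad(\pi')$. That disposes of the main case of Theorem A, and the remaining steps are further applications of the uniqueness of partners.

For comparison, the proof of Theorem A in [RaW2003] treats five kinds of pairs separately. In the main case it factors an auxiliary $L$-function of degree $64$ and examines the factors, using cuspidality criteria for $\pi\boxtimes\pi'$ and $\sym^3(\pi)$ and the decomposition of $\sym^3(\pi)$ for tetrahedral $\pi$. In the other cases it uses base change and quotes the non-vanishing theorems of [GHL94], [HRa95] and [Ba97]. None of these steps occurs in our proof of Theorem A, which recovers those three theorems on the way (Lemma \ref{lem:23}). The proof of Theorem B in [RaW2003] rests on Kim's automorphy of $\sym^4(\pi)$ ([K2003]) and on its cuspidality criterion, and we need neither. The deep inputs that remain are listed in section 3. Among them is the Kim-Shahidi product on $\GL(2)\times\GL(3)$, where [RaW2003] uses the symmetric cube, which Kim and Shahidi deduce from that product.

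Several ideas are borrowed. Reading an order of vanishing as a multiplicity goes back to Heilbronn and Stark ([Stk74]). Landau-Page theorems for automorphic $L$-functions are in [HRa95] (Theorem A) and [BTZ2018], and Proposition \ref{prop:page} is a variant of them. Tensoring with a constituent $\tau$ of $\pi\boxtimes\pi^\vee$ is the device of [HRa95], taken up in [RaW2003] and by Thorner ([Th2024]). The closest predecessor of our key step, Proposition \ref{prop:sym}, is Theorem 1.7 of [TZ2026]. It says that partners have the same self-twists, which is the case where $\tau$ is a character. Finally, the two uses of symmetric square $L$-functions below come from [HRa95] and [RaW2003] respectively.

\section{\bf Preliminaries on Rankin-Selberg $L$-functions}

By an {\it isobaric} representation we mean a finite sum $\Sigma=\boxplus_i\,\rho_i$ of unitary cuspidal representations, called its {\it constituents}. We write $L(s,\Sigma\times\Sigma')$ for the finite part of the Rankin-Selberg $L$-function. It is the product of the $L(s,\rho_i\times\rho'_j)$, and its conductor is the product of theirs. Under the local Langlands correspondence, its factors at any place are those of the tensor product of the parameters of $\Sigma$ and $\Sigma'$. We call this tensor product the {\it parameter} of the $L$-function.

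The following facts are standard. A convenient summary of the theory is section 3 of [HaT2023].

\begin{fact}\label{f:rs}
([JS81], [JPSS83], [Sh81], [MW89], [GSh2001]) Let $\rho,\rho'$ be cuspidal. Then $L(s,\rho\times\rho')$ has no zero in $\Re(s)\geq1$. It is entire unless $\rho'\otimes|\cdot|^{it}\simeq\rho^\vee$ for some real $t$, in which case its only pole is a simple one at $1+it$. One has $\Re(b_j)>-1$. The completed function, multiplied by $(s-it)(s-1-it)$ in the polar case, is entire of order one, has its zeros in $0<\Re(s)<1$, and satisfies the usual functional equation. Also $L(s,\rho^\vee\times\rho'^\vee)=\overline{L(\bar s,\rho\times\rho')}$.
\end{fact}

\begin{fact}\label{f:pos}
([HRa95], Lemma a) For isobaric $\Pi$, the logarithmic derivative of $L(s,\Pi\times\Pi^\vee)$ is $\leq0$ for real $s>1$.
\end{fact}

\begin{fact}\label{f:local}
([LRS99], [MS2004]) If $\rho,\rho'$ are cuspidal of degree at most $4$, every Euler factor of $L(s,\rho\times\rho')$ is holomorphic and non-zero in $\Re(s)>15/17$.
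\end{fact}

\begin{fact}\label{f:cond}
Let $V$ be the parameter of a Rankin-Selberg $L$-function of conductor $M$. If the parameter of $L(s,\rho\times\rho')$ is at every place a direct summand of $V^{\otimes a}\otimes(V^\vee)^{\otimes b}$, then its conductor is at most $M^B$, with $B$ effective and depending only on $a$, $b$ and $\dim V$.
\end{fact}

At a finite place, Fact \ref{f:cond} holds because the conductor exponent $f$ is non-negative and additive, and satisfies $f(V\otimes W)\leq f(V)\dim W+f(W)\dim V$ ([BH97]). At an infinite place it is read off from the gamma factors.

\section{\bf Preliminaries on exceptional zeros}

In this section $I=(1-\varepsilon,1)$, with $\varepsilon>0$ small. For isobaric $\Sigma,\Sigma'$ put
\begin{align*}
z(\Sigma\times\Sigma')&=\text{the number of zeros of $L(s,\Sigma\times\Sigma')$ in $I$, with multiplicity},\\
p(\Sigma\times\Sigma')&=\text{the order of the pole of $L(s,\Sigma\times\Sigma')$ at $s=1$}.
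\end{align*}
We omit $\Sigma'$ when it is the trivial character. By Fact \ref{f:rs}, both symbols are symmetric, bi-additive, and unchanged when both arguments are dualized. Moreover, for cuspidal $\rho$, the number $p(\Sigma\times\rho^\vee)$ is the multiplicity of $\rho$ in $\Sigma$.

The next lemma is de la Vall\'ee Poussin's argument, as in [GHL94], except that poles are allowed anywhere on the line $\Re(s)=1$.

\begin{lemma}\label{lem:dvp}
There is an absolute effective $c_0>0$ with the following property. Let $\Pi$ be isobaric, let $D(s)=L(s,\Pi\times\Pi^\vee)$ have conductor at most $Q$, and let $\varepsilon\leq c_0/\log Q$. Write $z_t$ for the number of zeros of $D(s)$ in $I+it$, and $p_t$ for the order of its pole at $1+it$. Then $z_t<\frac43p_t$ for some real $t$.
\end{lemma}

\begin{proof}
Take $c_0\leq1/6$ and put $h=6c_0/\log Q\leq1$. Fact \ref{f:pos} and the Hadamard factorization give
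$$
0\leq-\frac{D'}{D}(1+h)\leq\sum_tp_t\,\frac{h}{h^2+t^2}-\sum_w\Re\frac1{1+h-w}+C\log Q,
$$
where $w$ runs over the zeros of the completed function. The constant $C$ is absolute, since the number of poles is at most the number of gamma factors, which is at most $\log Q$.

Every term of the sum over $w$ is positive. If $w=\beta+it$ with $\beta\in I$, then $a=1+h-\beta$ lies between $h$ and $7h/6$, and the term is
$$
\frac1a\cdot\frac{a^2}{a^2+t^2}\geq\frac67\cdot\frac{h}{h^2+t^2}.
$$
Suppose $z_t\geq\frac43p_t$ for all $t$. Since $\frac43\cdot\frac67=\frac87$ and $p_0\geq1$, we get
$$
0\leq-\frac1{7h}+C\log Q=\Big(C-\frac1{42c_0}\Big)\log Q,
$$
which is false for small $c_0$.
\end{proof}

We can now prove that partners are unique, in a form which turns zeros into poles.

\begin{proposition}\label{prop:page}
Let $\pi,\pi'$ be cuspidal and $\Sigma$ isobaric, of any degrees. Put $\Delta=\pi\boxplus\pi'^\vee\boxplus\Sigma$. Suppose that $L(s,\Delta\times\Delta^\vee)$ has conductor at most $Q$ and that $\varepsilon\leq c_0/(9\log Q)$. If $z(\pi\times\pi')>0$, then
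$$
z(\Sigma\times\pi')=p(\Sigma\times\pi^\vee).
$$
\end{proposition}

\begin{proof}
By additivity we may take $\Sigma=\rho$ cuspidal. If the equality fails, then either $\rho\simeq\pi$ and $z(\pi\times\pi')\geq2$, or $\rho\not\simeq\pi$ and $z(\rho\times\pi')\geq1$. In both cases every cuspidal $\gamma$ satisfies
\begin{gather*}
z(\pi\times\gamma)\geq p(\pi'^\vee\times\gamma),\qquad z(\rho\times\gamma)\geq p(\pi'^\vee\times\gamma),\\
z(\pi'^\vee\times\gamma)\geq p(\pi\times\gamma)+p(\rho\times\gamma).
\end{gather*}
Indeed, the first two need checking only for $\gamma\simeq\pi'$, and the third only for $\gamma\simeq\pi^\vee$ or $\rho^\vee$.

Let $\Pi$ be the sum of two copies of $\pi$, two of $\rho$ and three of $\pi'^\vee$. Then
$$
z(\Pi\times\gamma)\geq3p(\pi\times\gamma)+3p(\rho\times\gamma)+4p(\pi'^\vee\times\gamma)\geq\tfrac43\,p(\Pi\times\gamma).
$$
Summing over the constituents $\gamma$ of $\Pi^\vee\otimes|\cdot|^{it}$ gives $z_t\geq\frac43p_t$ for every $t$. As $L(s,\Pi\times\Pi^\vee)$ has conductor at most $Q^9$, this contradicts Lemma \ref{lem:dvp}.
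\end{proof}

\section{\bf The instances of functoriality and holomorphy needed}

The proof of Theorem A uses the following two theorems. Neither says anything about zeros.

\begin{theorem}[{[Ra2000], [KSh2002]}]\label{thm:prod}
Let $\pi$ and $\tau$ be cuspidal, of degrees at most $2$ and at most $3$ respectively. There is an isobaric representation $\pi\boxtimes\tau$ whose parameter at every place is the tensor product of the parameters of $\pi$ and $\tau$.
\end{theorem}

\begin{theorem}[{[Ta2014]}]\label{thm:hol}
Let $\rho$ be cuspidal of degree $n$, let $\chi$ be a character, and let $S$ be a sufficiently large finite set of places. The incomplete $L$-function $L^S(s,\rho;\sym^2\otimes\chi)$ is meromorphic, and has no pole with $1-\frac1{2n}<\Re(s)<1$.
\end{theorem}

The second theorem extends work of Bump and Ginzburg ([BuG92], $\chi=1$) and of Banks ([Ba97], $n=3$). We use $n=3$ for Theorem A and $n=4$ for Theorem B.

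For cuspidal $\pi$ of degree at most $2$, put
$$
E(\pi)=\pi\boxtimes\pi^\vee.
$$
This is self-dual, and it contains the trivial character because $p(\pi\times\pi^\vee)=1$. Hence its constituents have degree at most $3$. When $\pi$ has degree $2$ it is $1\boxplus\Ad(\pi)$, and so is not cuspidal.

For Theorem B we also need the symmetric powers. Let $\pi$ have degree $2$ and central character $\omega$. Then $\sym^2(\pi)=\Ad(\pi)\otimes\omega$ is cuspidal exactly when $\pi$ is not dihedral ([GJ78]). One calls $\pi$ {\it tetrahedral} if $\sym^2(\pi)$ is cuspidal and is fixed by a non-trivial cubic twist. By Theorem B of [KSh2002],
\begin{equation}\label{eq:cube}
\pi\boxtimes\sym^2(\pi)\simeq\sym^3(\pi)\boxplus(\pi\otimes\omega),
\end{equation}
and $\sym^3(\pi)$ is cuspidal unless $\pi$ is dihedral or tetrahedral.

\section{\bf Proof of Theorem A}

From now on $\varepsilon=c/\log M$, where $M$ is the conductor of the $L$-function in the statement being proved. We denote the parameter of that $L$-function by $V$. We take $c\leq1/10$, so that Fact \ref{f:local} and Theorem \ref{thm:hol} (for $n\leq4$) apply on $I$. Note that a factor has conductor at most $M$, so its own interval contains $I$.

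Proposition \ref{prop:page} will be used a bounded number of times. Each time, $L(s,\Delta\times\Delta^\vee)$ is a product of boundedly many factors of the kind in Fact \ref{f:cond}, with $a,b$ bounded. So the condition on $\varepsilon$ holds once $c$ is small. To see this in the next proof, note that $V=\sigma\otimes\sigma'$, where $\sigma,\sigma'$ are the parameters of $\pi,\pi'$. Thus $\sigma\otimes\sigma^\vee$, $\sigma'\otimes\sigma'^\vee$ and the parameter of $\tau$ are all summands of $V\otimes V^\vee$. In the rest of this section one needs only to add that $\det V$ is a summand of a tensor power of $V$.

\begin{proposition}\label{prop:sym}
Let $\pi,\pi'$ be cuspidal of degree at most $2$. If $L(s,\pi\times\pi')$ has an exceptional zero, then $E(\pi)\simeq E(\pi')$.
\end{proposition}

\begin{proof}
Let $\tau$ be a constituent of $E(\pi)$ or of $E(\pi')$. The products $\pi\boxtimes\tau$ and $\pi'\boxtimes\tau$ exist by Theorem \ref{thm:prod}. Proposition \ref{prop:page}, applied to the pairs $(\pi,\pi')$ and $(\pi',\pi)$, gives
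\begin{align*}
z((\pi\boxtimes\tau)\times\pi')&=p((\pi\boxtimes\tau)\times\pi^\vee)=p(\tau\times E(\pi)),\\
z((\pi'\boxtimes\tau)\times\pi)&=p((\pi'\boxtimes\tau)\times\pi'^\vee)=p(\tau\times E(\pi')).
\end{align*}
The two left sides count the zeros of the same $L$-function. The two right sides are the multiplicities of $\tau$ in $E(\pi)$ and in $E(\pi')$.
\end{proof}

\begin{lemma}[{[HRa95], [Ba97]}]\label{lem:23}
If $\rho$ is cuspidal of degree $2$ or $3$, then $L(s,\rho)$ has no exceptional zero.
\end{lemma}

\begin{proof}
Suppose $z(\rho)>0$. In degree $2$, Proposition \ref{prop:sym} gives $E(\rho)\simeq E(1)$, which is absurd because these have degrees $4$ and $1$.

In degree $3$, let $\omega$ be the central character of $\rho$. The exterior square of $\rho$ is $\rho^\vee\otimes\omega$, so
$$
L^S(s,(\rho\otimes\omega^{-1})\times\rho)=L^S(s,\rho^\vee)\,L^S(s,\rho;\sym^2\otimes\omega^{-1}).
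$$
By Theorem \ref{thm:hol} and Fact \ref{f:local}, $z((\rho\otimes\omega^{-1})\times\rho)\geq z(\rho^\vee)>0$. But Proposition \ref{prop:page} for the pair $(1,\rho)$ gives $z((\rho\otimes\omega^{-1})\times\rho)=p(\rho\otimes\omega^{-1})=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $\Pi=\pi\boxtimes\pi'$. A character $\eta$ occurs in $\Pi$ exactly when $p(\pi\times(\pi'\otimes\eta^{-1}))>0$, that is, when $\pi'\simeq\pi^\vee\otimes\eta$. In that case $L(s,\eta)$ divides $L(s,\pi\times\pi')$, and its zeros in $I$ are zeros of the latter.

Conversely, suppose $z(\pi\times\pi')>0$. Taking $\Sigma=\pi$ in Proposition \ref{prop:page} shows that $z(\pi\times\pi')=1$. The zero belongs to $L(s,\eta)$ for some constituent $\eta$ of $\Pi$. If $\eta$ had degree $4$, then $\Pi$ would be cuspidal and $\pi$ would have degree $2$, so Proposition \ref{prop:sym} would give
$$
1=p(\Pi\times\Pi^\vee)=p(E(\pi)\times E(\pi'))=p(E(\pi)\times E(\pi))\geq2.
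$$
Degrees $2$ and $3$ are excluded by Lemma \ref{lem:23}. So $\eta$ is a character. Finally, Proposition \ref{prop:page} for the pair $(\eta,1)$, with $\Sigma=\eta^{-1}$, gives $p(\eta^{-2})=z(\eta^{-1})=z(\eta)>0$. Hence $\eta^2=1$.
\end{proof}

\begin{proof}[Proof of Corollary A$\,^\prime$]
If $\pi$ is not dihedral, there is at most one $\eta$ with $\pi'\simeq\pi^\vee\otimes\eta$. Since $\pi^\vee\simeq\pi\otimes\omega^{-1}$, it exists when $\pi'\simeq\pi\otimes\mu$ and is then $\omega\mu$. This gives (i).

If $\pi=I_K^F(\chi)$ and there is an $\eta$ as in Theorem A, then $\pi'=I_K^F(\chi')$ with $\chi'\chi=\eta\circ N_{K/F}$, so (ii) holds. Under (ii), Mackey's formula gives $L(s,\pi\times\pi')=L(s,\chi'\chi)L(s,\chi'\chi^\theta)$.

If one of these two characters is trivial, then $\pi'\simeq\pi^\vee$, and the $\eta$ of Theorem A are the self-twists of $\pi$. They consist of $1$ and the quadratic characters of the fields $K$ from which $\pi$ is induced. Each of the corresponding functions $\zeta_K(s)$ divides $L(s,\pi\times\pi')$, and the exceptional zero, if there is one, is a zero of one of them.
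\end{proof}

\begin{remark}\label{rem:K}
If $\pi$ is induced from more than one field, there are three of them, with characters $\delta_1,\delta_2,\delta_3$, and $L(s,\pi\times\pi^\vee)=\zeta_F(s)\prod_iL(s,\delta_i)$. To assert the last clause of Corollary A$^\prime$ for all three fields is to assert that no $L(s,\delta_i)$ vanishes in $I$. This is not shown in [RaW2003], where the argument at (4.10) proves only that there is at most one zero, and it is not shown here. It follows from the preprint [Ba2026] if $c$ is allowed to depend on $F$.
\end{remark}

\section{\bf Proof of Theorem B}

Write $L(s)=L(s,\sym^2(\pi)\times\sym^2(\pi))$ and $R=\sym^3(\pi)$. Let $\sigma$ be the parameter of $\pi$, and for even $j$ put $U_j=\sym^j(\sigma)\otimes\omega^{2-j/2}$. The Clebsch-Gordan rule gives the following parameters.
$$
\begin{array}{l|l}
L(s)&U_0\oplus U_2\oplus U_4=V\\
L(s,R\times\pi)&U_2\oplus U_4\\
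L(s,(\pi\otimes\omega)\times\pi)&U_0\oplus U_2\\
L(s,(R\otimes\omega^{-1})\times R)&U_0\oplus U_2\oplus U_4\oplus U_6\\
L(s,R;\sym^2\otimes\omega^{-1})&U_2\oplus U_6
\end{array}
$$
Consequently
\begin{equation}\label{eq:B1}
L(s)=L(s,\omega^2)\,L(s,R\times\pi)
\end{equation}
and
\begin{multline}\label{eq:B2}
L^S(s,(\pi\otimes\omega)\times\pi)\,L^S(s,(R\otimes\omega^{-1})\times R)\\
=L^S(s,\omega^2)^2\,L^S(s,R\times\pi)\,L^S(s,R;\sym^2\otimes\omega^{-1}).
\end{multline}

\begin{lemma}\label{lem:B}
If $R$ is cuspidal, then $L(s,R\times\pi)$ has no zero in the interval $I$ attached to $L(s)$.
\end{lemma}

\begin{proof}
Suppose $z(R\times\pi)>0$. Proposition \ref{prop:page}, for the pairs $(R,\pi)$ and $(\pi,R)$, gives
\begin{align*}
z((\pi\otimes\omega)\times\pi)&=p((\pi\otimes\omega)\times R^\vee)=0,\\
z((R\otimes\omega^{-1})\times R)&=p((R\otimes\omega^{-1})\times\pi^\vee)=0,
\end{align*}
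since $\pi$ and $R$ are cuspidal of different degrees. (Fact \ref{f:cond} applies, because the parameter of each $L(s,\Delta\times\Delta^\vee)$ is a sum of terms $U_j\otimes U_0^{\otimes k}$ with $j\leq6$ and $|k|\leq2$, and $U_6$ is a summand of $U_2\otimes U_4\otimes U_0^\vee$.) By Fact \ref{f:local}, the left side of \eqref{eq:B2} therefore has no zero in $I$. By Theorem \ref{thm:hol}, the right side has one. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $R$ is cuspidal, then by \eqref{eq:B1} and Lemma \ref{lem:B} the zeros of $L(s)$ in $I$ are those of $L(s,\omega^2)$. This proves the second assertion. It also proves the first in this case, by Theorem A for the pair $(\omega^2,1)$.

If $R$ is not cuspidal, we claim that $L(s)$ is a product of Rankin-Selberg $L$-functions of pairs of degree at most $2$. For dihedral $\pi$ this holds because $\sym^2(\pi)$ is not cuspidal. Otherwise $L(s,(\pi\otimes\chi)\times\sym^2(\pi))$ is entire for every character $\chi$, so by \eqref{eq:cube} no character occurs in $R$. Then $R$ has two constituents of degree $2$, and the claim follows from \eqref{eq:B1}. Theorem A, applied to each factor, finishes the proof.
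\end{proof}

\begin{remark}
Let $R$ be cuspidal. One has $L(s,R\times\pi)=L(s,\sym^2(\pi)\otimes\omega)\,L(s,\pi;\sym^4)$, so Lemmas \ref{lem:23} and \ref{lem:B} show that $L(s,\pi;\sym^4)$ has neither a zero nor a pole in $I$. This contains Theorem B$^\prime$ of [RaW2003].
\end{remark}

\section*{\bf Bibliography}

\begin{description}

\item[{[Ba97]}] W.~Banks, \emph{Twisted symmetric-square $L$-functions and the nonexistence of Siegel zeros on $\GL(3)$}, Duke Math. J. {\bf 87} (1997), 343--353.

\item[{[Ba2026]}] W.~Banks, \emph{Landau-Siegel zeros over a base field and effective Brauer-Siegel}, preprint, arXiv:2610.31402.

\item[{[BlM2023]}] V.~Blomer and P.~Michel, \emph{The unipotent mixing conjecture}, arXiv:2305.02287.

\item[{[BTZ2018]}] F.~Brumley, J.~Thorner and A.~Zaman, \emph{Zeros of Rankin-Selberg $L$-functions at the edge of the critical strip}, arXiv:1804.06402.

\item[{[BuG92]}] D.~Bump and D.~Ginzburg, \emph{Symmetric square $L$-functions on $\GL(r)$}, Ann. of Math. {\bf 136} (1992), 137--205.

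\item[{[BH97]}] C.~Bushnell and G.~Henniart, \emph{An upper bound on conductors for pairs}, J. Number Theory {\bf 65} (1997), 183--196.

\item[{[GJ78]}] S.~Gelbart and H.~Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. {\bf 11} (1978), 471--542.

\item[{[GSh2001]}] S.~Gelbart and F.~Shahidi, \emph{Boundedness of automorphic $L$-functions in vertical strips}, J. Amer. Math. Soc. {\bf 14} (2001), 79--107.

\item[{[GHL94]}] D.~Goldfeld, J.~Hoffstein and D.~Lieman, \emph{An effective zero-free region}, appendix to J.~Hoffstein and P.~Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, Ann. of Math. {\bf 140} (1994), 161--181.

\item[{[HaT2023]}] G.~Harcos and J.~Thorner, \emph{A new zero-free region for Rankin-Selberg $L$-functions}, arXiv:2303.16889.

\item[{[HRa95]}] J.~Hoffstein and D.~Ramakrishnan, \emph{Siegel zeros and cusp forms}, Internat. Math. Res. Notices (1995), no.~6, 279--308.

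\item[{[JPSS83]}] H.~Jacquet, I.~Piatetski-Shapiro and J.~Shalika, \emph{Rankin-Selberg convolutions}, Amer. J. Math. {\bf 105} (1983), 367--464.

\item[{[JS81]}] H.~Jacquet and J.~Shalika, \emph{On Euler products and the classification of automorphic representations} I, II, Amer. J. Math. {\bf 103} (1981), 499--558, 777--815.

\item[{[K2003]}] H.~Kim, \emph{Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$}, J. Amer. Math. Soc. {\bf 16} (2003), 139--183.

\item[{[KSh2002]}] H.~Kim and F.~Shahidi, \emph{Functorial products for $\GL_2\times\GL_3$ and the symmetric cube for $\GL_2$}, with an appendix by C.~Bushnell and G.~Henniart, Ann. of Math. {\bf 155} (2002), 837--893.

\item[{[LL79]}] J.-P.~Labesse and R.~Langlands, \emph{$L$-indistinguishability for ${\rm SL}(2)$}, Canad. J. Math. {\bf 31} (1979), 726--785.

\item[{[LRS99]}] W.~Luo, Z.~Rudnick and P.~Sarnak, \emph{On the generalized Ramanujan conjecture for $\GL(n)$}, Proc. Sympos. Pure Math. {\bf 66}, part 2 (1999), 301--310.

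\item[{[MW89]}] C.~Moeglin and J.-L.~Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. {\bf 22} (1989), 605--674.

\item[{[MS2004]}] W.~M\"uller and B.~Speh, \emph{Absolute convergence of the spectral side of the Arthur trace formula for $\GL_n$}, Geom. Funct. Anal. {\bf 14} (2004), 58--93.

\item[{[O2026]}] OpenAI, \emph{Uniform exclusion of Landau-Siegel zeros}, preprint (October 2026), github.com/openai/math.

\item[{[Ra2000]}] D.~Ramakrishnan, \emph{Modularity of the Rankin-Selberg $L$-series, and multiplicity one for ${\rm SL}(2)$}, Ann. of Math. {\bf 152} (2000), 45--111.

\item[{[RaW2003]}] D.~Ramakrishnan and S.~Wang, \emph{On the exceptional zeros of Rankin-Selberg $L$-functions}, Compositio Math. {\bf 135} (2003), 211--244. References are to the version arXiv:math/0108054.

\item[{[Sh81]}] F.~Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. {\bf 103} (1981), 297--355.

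\item[{[Stk74]}] H.~Stark, \emph{Some effective cases of the Brauer-Siegel theorem}, Invent. Math. {\bf 23} (1974), 135--152.

\item[{[Ta2014]}] S.~Takeda, \emph{The twisted symmetric square $L$-function of $\GL(r)$}, Duke Math. J. {\bf 163} (2014), 175--266.

\item[{[Th2024]}] J.~Thorner, \emph{Exceptional zeros of Rankin-Selberg $L$-functions and joint Sato-Tate distributions}, arXiv:2404.06482.

\item[{[TZ2026]}] J.~Thorner and S.~Zhao, \emph{Landau-Siegel zeros of Rankin-Selberg $L$-functions}, arXiv:2601.04189.

\end{description}

\end{document}
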